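\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\def\F{\mathbb{F}}
\def\Z{\mathbb{Z}}
\def\P{\mathbb{P}}
\def\O{\mathcal{O}}
\def\m{\mathfrak{m}}
\def\Ex{\mathcal{E}}
\DeclareMathOperator{\ord}{ord}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

\title{Lifting Elementary Abelian Covers of Small Conductor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the local lifting problem for $(\Z/p)^n$-covers whose $p$-cyclic subcovers have a common conductor $N<p^n$. For every odd $p$ and every $n\geq2$, we solve it apart from finitely many values of the projective vector of leading coefficients. Such a cover lifts if and only if $N=(p-1)p^{n-1}$ and its Artin--Schreier functions can be chosen proportional to $p$-th powers of Moore determinants. Every lift then has equidistant branch locus. For $p=2$, the same holds outside a proper closed set of leading coefficients. The proof rests on a rigidity theorem, valid for all conductors, for Pagot's spaces of logarithmic differential forms.
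\end{abstract}

\maketitle

\section{INTRODUCTION}
The lifting problem asks which Galois covers of smooth curves in characteristic $p$ are reductions of Galois covers in characteristic $0$. It depends only on the local extensions at the branch points. Cyclic extensions always lift \cite{OW,Pop}, and there has been much recent work on groups with cyclic Sylow $p$-subgroup (see \cite{KR}). For other groups one must first understand the elementary abelian case, since every step of the wild ramification filtration is a $(\Z/p)^n$-extension with a single jump.

Yang \cite{Yang}, extending Green and Matignon \cite{GM}, showed that a $(\Z/p)^n$-cover lifts exactly when its conductors satisfy certain congruences and its $p$-cyclic subcovers have lifts whose branch loci overlap in a prescribed way. One would like to read off from the equations of the cover whether such lifts exist. This paper does so for all $p$ and $n$, when there is a single jump, the conductor is less than the order of the group, and the leading coefficients avoid an exceptional set. The precise statement is Theorem \ref{main}. Below, $\Delta$ denotes the Moore determinant.

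\begin{theorem}[Imprecise version]\label{intro}
Let $p$ be odd and $n\geq2$. Consider a $(\Z/p)^n$-extension of $k[[t]]$ whose $p$-cyclic subextensions all have conductor $N<p^n$. Exclude finitely many values in $\P^{n-1}(\overline{\F}_p)$ of its vector of leading coefficients. Then it lifts to characteristic $0$ if and only if $N=(p-1)p^{n-1}$ and it can be defined by equations
\[
y_i^p-y_i=(-1)^i\,g\,\Delta(q_1,\ldots,\widehat{q_i},\ldots,q_n)^p,\qquad 1\leq i\leq n,
\]
where $g\in k((t))$ has a pole of order $N-1$ and the $q_i\in k[[t]]$ have $\F_p$-independent constant terms.
\end{theorem}

In particular, the criterion applies whenever one ratio of leading coefficients is transcendental over $\F_p$. The value $(p-1)p^{n-1}$ is the conductor of Matignon's examples \cite{Mat}. Thus, outside the exceptional set, those examples have the least possible conductor, and we find all the other liftable covers of that conductor. For $p=2$ the criterion holds outside a proper closed set, which cannot be dropped (Example \ref{F4}). For odd $p$ we do not know in general whether the exceptional set is empty. We do not settle the lifting problem for $N\geq p^n$.

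Section \ref{prelim} restates the problem in characteristic $p$. In Section \ref{spaces} we prove that, for odd $p$ and any conductor, the poles of a family of Pagot's spaces $L_{N,n}$ move along a polynomial vector field of a special form. We deduce that only finitely many of these spaces with $N<p^n$ differ from Matignon's. Section \ref{coalesce} determines how the branch points of a lift coalesce, and Section \ref{lifts} finds the covers that arise as reductions.

\section{The Local Lifting Problem and Logarithmic Forms}\label{prelim}
Let $k$ be an algebraically closed field of characteristic $p$. Let $n\geq2$ and $G=\F_p^n$. We identify characters of $G$ with vectors $\chi\in\F_p^n$ by the standard pairing $\pair{\ }{\ }$. A \textit{line} of $G$ is a subgroup of order $p$. A bar denotes reduction modulo the maximal ideal of a valuation ring.

\subsection{The Local Lifting Problem}
\begin{question}
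Given a $G$-extension $k[[z]]/k[[t]]$, is it the reduction of a $G$-extension $R[[Z]]/R[[T]]$, for some finite extension $R$ of $W(k)$?
\end{question}

If so, we say that the extension \textit{lifts}. A lift is \textit{equidistant} if all distances between its branch points are equal.

A $G$-extension is given by equations $y_i^p-y_i=f_i$. Once $t$ is fixed, the vector $f=(f_1,\ldots,f_n)$ has a unique \textit{reduced form}
\[
f=\sum_{j\geq1,\ p\nmid j}c_jt^{-j},\qquad c_j\in k^n.
\]
We say that the extension has \textit{conductor} $N=m+1$ if all its $p$-cyclic subextensions do. This is type $(N,\ldots,N)$ in \cite{Yang}. It means that $c_j=0$ for $j>m$ and that the entries of $c_m$ are $\F_p$-independent. We call $[c_m]\in\P^{n-1}(k)$ the \textit{leading vector}.

If such an extension lifts, then $N=\lambda p^{n-1}$ for an integer $\lambda$, and each line of $G$ is the inertia group at exactly $\lambda$ branch points \cite{Ber,Yang}. For $(\Z/2)^2$ and $(\Z/2)^3$, Pagot \cite{Pag24} proved that the congruence is sufficient. For odd $p$, he showed that $(\Z/p)^2$-extensions of conductor $p$ do not lift \cite{Pag02}. In the same paper he related equidistant lifts to certain spaces $L_{N,n}$ of logarithmic forms, whose definition we recall in Section \ref{spaces}.

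Matignon, Pagot and Turchetti \cite{MPT} described these spaces by Moore determinants. They proved that there is no $L_{\lambda p,2}$ when $p>3\lambda$, and no $L_{p^{n-1},n}$ when $p$ is odd. They also classified the spaces $L_{4p,2}$, and ask whether the spaces for $p\geq5$, $n=2$, or for $n\geq3$, all come from Matignon's by \'etale pullback.

\subsection{Moore Determinants}
For a vector $a$ of length $n$ over a field of characteristic $p$, let $a^{(i)}$ be the vector of $p^i$-th powers of its entries. We call it a \textit{twist} of $a$. Define a scalar $\Delta(a)$ and a vector $a^*$ by
\[
\Delta(a)=\det(a,a^{(1)},\ldots,a^{(n-1)}),\qquad \pair{a^*}{b}=\det(b,a,a^{(1)},\ldots,a^{(n-2)}).
\]
Thus $\Delta(a)=\pair{a^{*(1)}}{a}$. We use the following forms of Moore's identity \cite[Chapter 1]{Goss}. Up to a factor in $\F_p^\times$, $\Delta(a)$ is the product of the $\pair{\sigma}{a}$, with one $\sigma\neq0$ from each line. For $\chi\neq0$, $\pair{\chi}{a^*}$ is likewise the product over the lines in $\chi^\perp$. If $H=\{\sigma\in G:\pair{\sigma}{a}=0\}$ has codimension $d$, then $a,\ldots,a^{(d-1)}$ is a basis of $H^\perp$.

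Call $a$ \textit{free} if $\Delta(a)\neq0$, and let $\Omega\subset\P^{n-1}$ be the open set of free vectors. If $a$ is free, then so is $a^*$, and $a^{**}$ is proportional to $a^{(n-2)}$. Hence $[a]\mapsto[a^*]$ is a homeomorphism of $\Omega$.

\begin{lemma}\label{sums}
Let $a$ be free, let $m=(p-1)p^{n-1}-1$, and put $S_j(a)=\sum_{\sigma\in G}\pair{\sigma}{a}^j\sigma$.
\begin{enumerate}
\item $S_j(a)=0$ for $j<m$, and $S_m(a)=\pm\Delta(a)^{p-2}a^*$.
\item $S_j(a)=0$ if $j<p^n-2$ and $p\nmid j+1$, while $S_{p^n-2}(a)$ is a nonzero multiple of $a^{*(1)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The polynomial $P(X)=\prod_\sigma(X-\pair{\sigma}{a})$ is additive, with $P'=\pm\Delta(a)^{p-1}$. Expand $P'/P$ at infinity. We find that $\sum_\sigma\pair{\sigma}{a}^l$ vanishes for $l<p^n-1$, equals $P'$ for $l=p^n-1$, and vanishes when $l<2p^n-2$ and $p\nmid l+1$. For $l=j+p^i$ this sum is $\pair{S_j(a)}{a^{(i)}}$. Taking $0\leq i\leq n-1$ gives both claims.
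\end{proof}

\subsection{Passage to Characteristic $p$}
Let $C$ be the completed algebraic closure of $\mathrm{Frac}\,W(k)$, and let $K$ be its tilt \cite{Fon,Sch}. Then $K$ is a complete algebraically closed valued field of characteristic $p$, with valuation ring $\O$, maximal ideal $\m$ and residue field $k$. There is a multiplicative surjection $K\to C$, $x\mapsto x^\sharp$, which preserves absolute values and residues. There is also a ring homomorphism $\theta:W(\O)\to\O_C$ with $\theta([x])=x^\sharp$. Put $\pi=\zeta_p-1$, and fix $\epsilon\in K$ with $\epsilon^\sharp=-\pi^p$.

\begin{definition}\label{config}
Let $f=\sum c_jt^{-j}$ be reduced, of conductor $\lambda p^{n-1}$. A \textit{configuration} for $f$ is a finite set $B\subset\m$, with labels $\sigma_x\in G\setminus\{0\}$ for $x\in B$, such that:
\begin{enumerate}
\item each line contains exactly $\lambda$ labels, and $\sum_x\sigma_x=0$;
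\item for $j\geq1$ prime to $p$, the vector $s_j=\sum_xx^j\sigma_x$ lies in $\epsilon\O^n$, and $\overline{s_j/\epsilon}=jc_j$.
\end{enumerate}
\end{definition}

Put $\omega=\sum_x\sigma_x\,dt/(t-x)$. Since $s_{pj}=s_j^{(1)}$, condition (2) says that $\omega/\epsilon$ has Gauss norm $1$ and reduces to $-df$. In particular, it is preserved when $B$ is translated by an element of $\m$.

The next proposition is a computation with the Artin--Hasse exponential. For an earlier use of the field of norms in the lifting problem, see Corry \cite{Cor}.

\begin{proposition}\label{tilt}
The extension defined by $f$ lifts if and only if $f$ has a configuration. In a suitable coordinate, the branch locus of any lift is $\{x^\sharp:x\in B\}$ for a configuration $B$ containing $0$.
\end{proposition}

\begin{proof}
Take a finite set $B\subset\m$, integers $a_x$, and $\rho\in\m$ with $B\subset\rho\O$. For $p\nmid j$, write
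\[
\sum_xa_x[x^j]=\sum_{i\geq0}p^i[y_{j,i}]\quad\text{in }W(\O).
\]
Here $y_{j,0}=\sum a_xx^j$ and $y_{j,i}\in\rho^j\O$. Applying powers of Frobenius and then $\theta$ gives $\sum_xa_x(x^\sharp)^{jp^l}=\sum_ip^i(y_{j,i}^\sharp)^{p^l}$ for all $l\geq0$. Let $\mathrm{AH}(X)=\exp(\sum_lX^{p^l}/p^l)\in\Z_p[[X]]$. Comparing logarithms, we get
\[
\Phi:=\prod_x(1-x^\sharp T^{-1})^{a_x}=\prod_{p\nmid j}\prod_{i\geq0}\mathrm{AH}(y_{j,i}^\sharp T^{-j})^{-p^i/j}
\]
in $\O_C[[\rho^\sharp T^{-1}]]$. The factors with $i\geq1$ form a $p$-th power. So, in the completion of $C(T)$ for the Gauss norm, $\Phi$ is a $p$-th power times
\[
1-\sum_{p\nmid j}y_{j,0}^\sharp T^{-j}/j+(\text{terms of norm at most }\mu^2),\qquad \mu=\max_{p\nmid j}|y_{j,0}|.
\]
If $\mu>|\epsilon|$, the residue extension of $Y^p=\Phi$ is inseparable, since the dominant terms have exponents prime to $p$. If $\mu\leq|\epsilon|$, the substitution $Y=1+\pi y$ shows that the residue extension is
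\[
y^p-y=\sum_{p\nmid j}\overline{y_{j,0}/\epsilon}\;t^{-j}/j.
\]

Now suppose we are given a lift. By patching \cite[III]{GM} (see also \cite[Section 3]{Obus}), it extends to a cover of $\P^1_R$ that lifts the cover of $\P^1_k$ defined by $f$. Choose the coordinate $T$ so that $0$ is a branch point, and write each branch point as $x^\sharp$. By Kummer theory, the generic fiber is given by $n$ equations $Y_i^p=\Phi_i$ of the above form, whose exponents define labels $\sigma_x$ with sum $0$. The computation shows that we have a configuration.

Conversely, take a configuration. Replace the $x^\sharp$ by distinct nearby elements of a finite extension $R$ of $W(k)$, so that each $\Phi_i$ changes by a factor within less than $|\epsilon|$ of $1$. The resulting Kummer cover has the required residue extension at the Gauss norm. It has $\lambda(p^n-1)/(p-1)$ branch points, so its generic different has degree $\lambda p^{n-1}(p^n-1)$. This equals the degree of the different of $k[[z]]/k[[t]]$. By the different criterion \cite[I.3.4]{GM}, equality of these degrees implies that the normalization of $R[[T]]$ is a lift.
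\end{proof}

\section{Rigidity of the Spaces $L_{N,n}$}\label{spaces}
In this section, we show that the spaces $L_{N,n}$ deform in a very restricted way (Theorem \ref{rigid}). We then use this to classify those with $N<p^n$, up to finitely many exceptions (Theorem \ref{finite}).

\subsection{Key Lemmas}
Let $z_1,\ldots,z_r$ be elements of a field $F$ of characteristic $p$, not necessarily distinct. Give them labels $\sigma_i\in G\setminus\{0\}$, with $\lambda$ labels on each line. Thus $r=\lambda(p^n-1)/(p-1)$. We consider vectors $\eta$ of rational differential forms such that, for some free vector $c$,
\begin{equation}\label{shape}
\pair{\chi}{\eta}=\frac{\pair{\chi}{c}\,du}{\prod_{\pair{\chi}{\sigma_i}\neq0}(u-z_i)}\qquad\text{for all }\chi\in\F_p^n.
\end{equation}
We call $[c]$ the \textit{leading vector} of $\eta$, and $\lambda$ its \textit{multiplicity}.

\begin{definition}
We call $\eta$ a \textit{space} $L_{N,n}$, where $N=\lambda p^{n-1}$, if the $z_i$ are distinct and $\eta=\sum\sigma_i\,du/(u-z_i)$. (Its entries are then a basis of a space $L_{N,n}$ in the sense of \cite{Pag02}.) It is \textit{standard} if each element of $G\setminus\{0\}$ occurs once as a label and $z_i=b+\pair{\sigma_i}{a}$ for some $b$ and some free $a$.
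\end{definition}

The standard spaces are those of \cite{Mat}. They have $\lambda=p-1$. For spaces $L_{N,n}$, the next lemma is due to Pagot \cite{Pag02} when $n=2$, and to Matignon, Pagot and Turchetti \cite{MPT} in general.

\begin{lemma}\label{Q}
Let $F$ be algebraically closed and let $\eta$ satisfy \eqref{shape}. For $\sigma\neq0$, let $P_\sigma=\prod_{\sigma_i\in\F_p\sigma}(u-z_i)$. There are $Q\in F[u]^n$, a free vector $v$, and $\kappa\in F^\times$ such that
\[
\pair{\sigma}{Q}=\pair{\sigma}{v}P_\sigma,\qquad \eta=\kappa\,Q^*\,du/\Delta(Q).
\]
In particular, $[c]=[v^*]$.
\end{lemma}

\begin{proof}
Let $h=\eta/du$ and $P=\prod_i(u-z_i)$. By Moore's identity, $\pair{\sigma}{h^*}$ is a nonzero constant times $(P_\sigma/P)^{p^{n-2}}$. So we can define $Q$ by $Q^{(n-2)}=P^{p^{n-2}}h^*$. Then $h$ is orthogonal to $Q,\ldots,Q^{(n-2)}$, and hence is a scalar function times $Q^*/\Delta(Q)$. By Moore's identity again, corresponding entries of these two vectors have the same divisor. So the function is constant.
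\end{proof}

We write $Q=\sum Q_iu^i$, so that $Q_\lambda=v$. Let $E$ be the span of the $Q_i$, and let $E^{(l)}$ be the span of the $Q_i^{(l)}$. With $\partial=d/du$, put
\[
\Pi_j=Q\wedge Q^{(1)}\wedge\cdots\wedge Q^{(j)},\qquad W=\pair{Q^*}{Q'}=\det(Q',Q,\ldots,Q^{(n-2)}).
\]
If $\lambda<p$, then uniqueness of base $p$ expansions and Taylor's formula give:
\begin{gather}
\text{the coefficient of }u^{i_0+pi_1+\cdots+p^ji_j}\text{ in }\Pi_j\text{ is }Q_{i_0}\wedge Q_{i_1}^{(1)}\wedge\cdots\wedge Q_{i_j}^{(j)};\label{digits}\\
Q_i=\sum_{l=i}^{\lambda}\frac{(-u)^{l-i}}{i!\,(l-i)!}\,\partial^lQ.\label{taylor}
\end{gather}

\begin{lemma}\label{W}
Let $\eta$ be a space $L_{N,n}$.
\begin{enumerate}
\item At a pole $z$ with label $\sigma$, we have $Q^*(z)=\beta\sigma$, where $\beta\neq0$ and $\beta^{p-2}W(z)=\kappa$.
\item The vector $Q^*$ has no zero, and every zero of $W$ has order at most $p-2$.
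\end{enumerate}
\end{lemma}

\begin{proof}
Write $\Delta=\Delta(Q)$. Taking residues gives $Q^*(z)=\beta\sigma$ with $\kappa\beta=\Delta'(z)$. Also $\Delta'=\pair{Q^{*(1)}}{Q'}$, so $\Delta'(z)=\beta^{p-1}W(z)$. This proves (1). By \eqref{shape}, $Q^*$ has no zero away from the poles either.

Let $y$ be a zero of $W$ of order at least $p-1$. By (1) it is not a pole. The vector $(Q^*)'+(W/\Delta)Q^{*(1)}$ is orthogonal to $Q,\ldots,Q^{(n-2)}$, so it is proportional to $Q^*$. Hence, if $h=\eta/du$ and $\phi=h_2/h_1$, then $\phi'/W$ is regular at $y$. Thus $\phi=\phi(y)+O((u-y)^p)$. Logarithmic forms satisfy $\partial^{p-1}h_i=-h_i^p$. Applying $\partial^{p-1}$ to $h_2=\phi h_1$ at $y$ gives $\phi(y)^p=\phi(y)$. So a nontrivial $\F_p$-combination of $h_1$ and $h_2$ vanishes at $y$, contrary to \eqref{shape}.
\end{proof}

\begin{lemma}\label{plane}
Let $\eta$ be a space $L_{N,n}$ with $\lambda<p$ and $\dim E=2$. Write $Q=Uv+Vw$ with $\deg V<\lambda$. If $n=2$, assume that $V$ is constant. Then we can take $V=1$ and $w=\gamma v^{(e)}$, with $\gamma\neq0$ and $1\leq e\leq\max(1,n-2)$. If $p$ is odd or $e=1$, then $\eta$ is standard.
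\end{lemma}

\begin{proof}
We have $W=(U'V-UV')\Psi$, where $\Psi=\det(v,w,Q^{(1)},\ldots,Q^{(n-2)})$ is a polynomial in $u^p$. By Lemma \ref{W}, $\Psi$ is a nonzero constant.

Suppose $n\geq3$. Then $\Psi$ is a form of positive degree in $U$ and $V$. Its linear factors are constant, so $V$ is constant, say $V=1$. Now expand $\Psi$ in powers of $U$. The constant term shows that $w^{(1)},\ldots,w^{(n-2)}$ is a basis modulo $E$. The other terms show that the matrix of $v^{(1)},\ldots,v^{(n-2)}$ in this basis has all its principal minors zero. Such a matrix has a zero column: otherwise the directed graph of its nonzero entries has a cycle, and a shortest cycle gives a nonzero principal minor. Thus $v^{(e)}\in E$ for some $1\leq e\leq n-2$. If $n=2$, then $v^{(1)}\in E$ trivially. After adding a constant to $U$, we have $w=\gamma v^{(e)}$.

At a pole $z$ with label $\sigma$, put $X=\pair{\sigma}{v}$. Since $\pair{Q^*}{v}=\Psi$, we have $\beta X=\Psi$. The equation $\pair{\sigma}{Q(z)}=0$ and Lemma \ref{W}(1) become
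\begin{equation}\label{UX}
U(z)=-\gamma X^{p^e-1},\qquad U'(z)=\kappa\Psi^{1-p}X^{p-2}.
\end{equation}
If $p=2$ and $e=1$, then $U$ is linear, and the first equation says that $\eta$ is standard.

Let $p$ be odd. By \eqref{UX}, $(U')^{p^e-1}$ agrees at all $r$ poles with a fixed nonzero multiple of $U^{p-2}$. Both have degree less than $r$, so they are equal. A root of $U$ of multiplicity $\mu<p$ therefore satisfies $(p^e-1)(\mu-1)=(p-2)\mu$. This forces $e=1$ and $\mu=p-1$. So $U=(u-b)^{p-1}$, and \eqref{UX} shows that $z-b$ is a constant times $X$. As there are $p^n-1$ distinct poles, $\eta$ is standard.
\end{proof}

In particular, we recover the fact, proved in \cite{MPT}, that no space has $\lambda=1$ when $p$ is odd.

\subsection{The Rigidity Theorem}
\begin{theorem}\label{rigid}
Let $p$ be odd. Let $\eta$ be a space $L_{N,n}$, of any multiplicity, whose poles lie in a field $F$. For every derivation $D$ of $F$, there is a polynomial $\xi\in Fu+F[u^p]$ such that $Dz=-\xi(z)$ at every pole $z$, namely
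\[
\xi=\pair{Q^*}{DQ}/W.
\]
\end{theorem}

\begin{proof}
Scale $Q$ so that the first entry of $v$ is $1$. For independent $\sigma$ and $\tau$, the relation $\pair{\sigma}{v}P_\sigma+\pair{\tau}{v}P_\tau=\pair{\sigma+\tau}{v}P_{\sigma+\tau}$ shows that $\pair{\sigma}{v}/\pair{\tau}{v}\in F$. So $Q$ and $\kappa$ are defined over $F$. Extend $D$ by $Du=0$, and define the rational function $\xi$ by the formula above. Applying $D$ to $\pair{\sigma}{Q(z)}=0$ gives $Dz=-\xi(z)$.

Put $\nabla=D-\xi\partial$. Then $D(g(z))=(\nabla g)(z)$ for every $g\in F(u)$ that is regular at the pole $z$. Since $\nabla Q$ is orthogonal to $Q^*$, we can write
\begin{equation}\label{nabla}
DQ-\xi Q'=\nabla Q=\sum_{i=0}^{n-2}\alpha_iQ^{(i)},\qquad\alpha_i\in F(u).
\end{equation}
Derivations kill $p$-th powers, so $\nabla Q^*=\alpha_0Q^*$. From $\nabla Q'=(\nabla Q)'+\xi'Q'$ we get $\nabla W=(2\alpha_0+\xi')W$. Therefore $g=\pair{\chi}{Q^*}^{p-2}W$ satisfies $\nabla g=\xi'g$.

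Given a pole $z$, choose $\chi$ nonzero on its label. Then $g(z)\in\kappa\F_p^\times$ by Lemma \ref{W}(1). Hence $\xi'(z)=D\kappa/\kappa$.

Let $d=\deg Q^*$, so that $d\geq\lambda$ and $r=pd+\lambda$. We have $\deg\pair{Q^*}{DQ}\leq d+\lambda$ and $\deg W\leq d+\lambda-2$. So $W^2(\xi'-D\kappa/\kappa)$ is a polynomial of degree at most $2d+2\lambda-3<r$. It vanishes at the $r$ poles, and so it is zero. Thus $\xi\in Fu+F(u^p)$. A finite pole of $\xi$ would have order at least $p$, which Lemma \ref{W}(2) excludes.
\end{proof}

\subsection{Spaces of Small Multiplicity}
We use Rado's theorem \cite{Rado} in the following form. If one cannot choose linearly independent vectors, one from each member of a finite family of subspaces, then some $s$ members have a sum of dimension less than $s$.

\begin{theorem}\label{finite}
Let $p$ be odd. Up to affine changes of $u$, there are only finitely many nonstandard spaces $L_{N,n}$ with $N<p^n$, and they are defined over $\overline{\F}_p$.
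\end{theorem}

\begin{proof}
Fix the labels, and normalize $z_1=0$ and $z_2=1$. The spaces then form a variety over $\F_p$, on which being standard is a closed condition. Let $F$ be the function field of a component of positive dimension. It suffices to show that the generic space $\eta$ over $F$ is standard.

Choose a nonzero derivation $D$ of $F$. The polynomial $\xi$ of Theorem \ref{rigid} is nonzero and vanishes at $0$ and $1$, so $\deg\xi\geq p$. Since $Q^*$ has no zero, the $\alpha_i$ in \eqref{nabla} are polynomials.

\textit{Case 1: $\alpha_i=0$ for all $i\geq1$.} Then $\xi\,Q'\wedge Q=DQ\wedge Q$, so $\deg(Q'\wedge Q)\leq2\lambda-p$. Let $\mu<\lambda$ be the degree of $Q$ modulo $v$. Since $0<\lambda-\mu<p$, the degree of $Q'\wedge Q$ is $\lambda+\mu-1$. Hence $\mu=0$, and Lemma \ref{plane} applies.

\textit{Case 2: there is a largest $j\geq1$ with $\alpha_j\neq0$.} Here $n\geq3$, so by Lemma \ref{plane} it suffices to show that $\dim E=2$. The leading coefficients of the $Q^{(i)}$ are independent. Comparing degrees in \eqref{nabla}, and in its wedge product with $Q$, gives
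\[
\deg\alpha_0\leq\deg\xi-1,\qquad\deg\xi\geq(p^j-1)\lambda+2.
\]
Put $b=\deg\Pi_j+\lambda+1-\deg\xi$. Differentiate \eqref{nabla} $l$ times, using $\xi''=0$:
\[
\xi\,\partial^{l+1}Q\wedge\Pi_j=\bigl(D\partial^lQ-l\xi'\partial^lQ-\partial^l(\alpha_0Q)\bigr)\wedge\Pi_j.
\]
By induction on $l$, we get $\deg(\partial^lQ\wedge\Pi_j)\leq b-l$. So, by \eqref{taylor}, every $w\in E$ satisfies
\[
\deg(w\wedge\Pi_j)\leq b\leq\lambda\Bigl(\frac{p^j-1}{p-1}+2\Bigr)-1<\lambda p^j.
\]
By \eqref{digits}, this means that no independent vectors can be chosen from
\[
E,\ E,\ E^{(1)},\ \ldots,\ E^{(j-1)},\ Fv^{(j)}.
\]

Take a subfamily as in Rado's theorem. It contains both copies of $E$, because $v$ is free. It contains $Fv^{(j)}$, because $W\neq0$. So, for $e=j$, there is a nonempty $J\subset\{0,\ldots,e-1\}$ such that
\[
V=Fv^{(e)}+\sum_{i\in J}E^{(i)}\quad\text{has dimension at most }|J|+1.
\]
Choose such a pair $(e,J)$ with $e$ minimal. Shifting all indices does not change the dimension, so every such $J$ for this $e$ contains $0$.

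Suppose $J\neq\{0\}$. Then $J\setminus\{0\}$ fails the inequality, so $V$ is spanned by $v^{(e)}$ and the $E^{(i)}$ with $i\in J\setminus\{0\}$. Thus $V$ is spanned by vectors of $p$-th powers, and $DV\subset V$. Hence $\nabla Q$ lies in $V\otimes F(u)$, which has as a basis $Q'$ and the $Q^{(i)}$ for $i\in J$. Since $j\notin J$ and $W\neq0$, this contradicts $\alpha_j\neq0$. Therefore $J=\{0\}$ and $\dim E=2$.
\end{proof}

\subsection{The Exceptional Set}
\begin{definition}\label{exc}
For odd $p$, let $\Ex\subset\Omega$ be the set of leading vectors of the nonstandard spaces $L_{N,n}$ with $N<p^n$. For $p=2$, let $\Ex$ be the set of $[v^*]$, where $v$ is free and satisfies one of the following conditions:
\begin{enumerate}
\item[(a)] $\pair{y^*}{v}=0$ for all $y$ in some two-dimensional subspace containing $v$;
\item[(b)] $\det(v,v^{(1)},v^{(e)},v^{(e+2)},\ldots,v^{(e+n-2)})=0$ for some $2\leq e\leq n-2$.
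\end{enumerate}
\end{definition}

\begin{lemma}\label{excsmall}
For odd $p$, the set $\Ex$ is a finite subset of $\Omega(\overline{\F}_p)$. For $p=2$, it is a proper closed subset of $\Omega$.
\end{lemma}

\begin{proof}
The first claim is Theorem \ref{finite}. Let $p=2$. The determinants in (b) are nonzero polynomials in $v$, since the twists occurring in each are distinct. Condition (a) is closed, since flag varieties are proper. So it suffices to find one $v$ over $K$ that fails (a).

Take $v$ free with $|v_1|>|v_i|$ for $i\geq2$. Let $H\subset G$ be the subgroup with first coordinate zero. A plane containing $v$ also contains some $w\neq0$ with $w_1=0$. Choose $\tau\in H$ with $|\pair{\tau}{w}|$ nonzero and minimal. Put $\sigma=(1,0,\ldots,0)+\tau$ and $y=w-xv$, where $x=\pair{\tau}{w}/\pair{\sigma}{v}$. Then $\pair{\sigma}{y}=0$.

If a nonzero $\tau'\in H$ were orthogonal to $y$, we would have $0<|\pair{\tau'}{w}|=|x\pair{\tau'}{v}|<|\pair{\tau}{w}|$, which is impossible. So $\sigma$ is the only nonzero element of $G$ orthogonal to $y$. Hence $y^*$ is a nonzero multiple of $\sigma$, and $\pair{y^*}{v}\neq0$.
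\end{proof}

\begin{remark}
For $p=2$ and $n\leq3$, the set $\Ex$ is empty. For $p=5$ and $n=2$, it is empty by \cite{Pag02} and the classification of the spaces $L_{4p,2}$ in \cite{MPT}.
\end{remark}

\section{Coalescing of Branch Points}\label{coalesce}
We now show that, when $N<p^n$ and the leading vector is not in $\Ex$, every configuration reduces to a standard space. The alternative between logarithmic and exact reduction below is the usual one for Hurwitz trees \cite{GM2}.

\subsection{Reduction on the Smallest Disc}
Let $\omega=\sum\sigma_x\,dt/(t-x)$ be a vector of logarithmic forms over $K$, and let $\mathcal D\subset K$ be an open disc. For $\chi\neq0$, write $\pair{\chi}{\omega}=U_\chi\,dt/P_\chi$, where $P_\chi$ is the monic polynomial whose roots are the poles of $\pair{\chi}{\omega}$ in $\mathcal D$.

\begin{definition}
We say that $\omega$ is \textit{balanced of multiplicity} $\lambda\geq1$ on $\mathcal D$ if:
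\begin{enumerate}
\item each line contains exactly $\lambda$ labels of poles in $\mathcal D$;
\item the $U_\chi$ have no zeros in $\mathcal D$, and all have the same absolute value there.
\end{enumerate}
\end{definition}

The form of a configuration for $f$ is balanced on $\m$. Indeed, $U_\chi/\epsilon$ reduces to $-t^N\pair{\chi}{f'}$, whose constant term $m\pair{\chi}{c_m}$ is nonzero.

Let $\omega$ be balanced. Put $t=b+\rho u$, where $b$ is a pole in $\mathcal D$ and $|\rho|$ is the diameter of the set of poles in $\mathcal D$. Let $z_i\in k$ be the residues of the $u$-coordinates of these poles; they are not all equal. Each $U_\chi/U_\chi(b)$ reduces to $1$ for the Gauss norm in $u$. So, for some $\delta\in K^\times$, the form $\omega/\delta$ reduces to a form $\eta$ satisfying \eqref{shape}. We call $\eta$ the \textit{reduction} of $\omega$. For a configuration, its leading vector is that of $f$, and we can take $\delta=\epsilon\rho^{-m}$.

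Since $h=\omega/du$ has Gauss norm at most $1$, we have $|\delta|\leq1$. There are two cases.

If $|\delta|=1$, take $\delta=1$. Then $\eta=\sum\sigma_i\,du/(u-z_i)$. For any two labels, some $\chi$ is nonzero on both. As $\pair{\chi}{\eta}$ has simple poles, \eqref{shape} shows that the $z_i$ are distinct. Thus $\eta$ is a space $L_{N,n}$.

If $|\delta|<1$, the identity $\partial^{p-1}h=-h^{(1)}$ shows that $\partial^{p-1}(\eta/du)=0$. Thus $\eta$ is exact.

\subsection{Exact Reductions}
\begin{proposition}\label{exact}
Let $p$ be odd, and let $\omega$ be balanced of multiplicity $\lambda<p$. Then $\lambda\geq2$. If the reduction $\eta$ is exact, then $Q$ is a scalar polynomial times $v$.
\end{proposition}

\begin{proof}
We use induction on the number of poles in $\mathcal D$, for all $n\geq2$ at once. The first claim follows from the second. Indeed, no space has $\lambda=1$, and if $Q$ is a linear polynomial times $v$, then all the $z_i$ coincide. So suppose that $\eta$ is exact and $\dim E\geq2$.

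\textit{Step 1: $W=0$.} Let $\phi$ be the ratio of two entries of $\eta$, and suppose that $\phi$ is separable, of degree $d$. Note that $\phi(\infty)\notin\P^1(\F_p)$. Consider the $p+1$ nonzero $\F_p$-combinations of these two entries, up to scalars. At a point where $\phi$ takes a value in $\P^1(\F_p)$, one of them has a pole of order $N_1\geq0$, and the other $p$ have poles of order $N_2>N_1$. The ramification index of $\phi$ there is $N_2-N_1$.

Each $z_i$ occurs in the denominators of $0$ or $p$ of these forms, so $p\mid N_1$. Exactness gives $N_2\not\equiv1$ mod $p$. Hence the index is at least $2$. The total ramification of $\phi$ is then at least $(p+1)d/2>2d-2$, contradicting the Riemann--Hurwitz formula. So $Q^*$ is proportional to a vector $h_0$ with $h_0'=0$. Differentiating $\pair{h_0}{Q}=0$ gives $W=0$.

Let $j\leq n-2$ be minimal with $Q'\wedge\Pi_j=0$. The span of $Q,\ldots,Q^{(j)}$ over $k(u)$ is stable under $\partial$, so it contains $E$ by \eqref{taylor}. Hence $j\geq1$ and $v\wedge\Pi_j=0$. By \eqref{digits},
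\begin{equation}\label{dep}
v\wedge w\wedge w^{(1)}\wedge\cdots\wedge w^{(j)}=0\qquad\text{for all }w\in E.
\end{equation}

\textit{Step 2: orders of vanishing.} For $z\in k$, filter $G$ by $\ord_z\pair{\sigma}{Q}$. Let $\nu_1\leq\cdots\leq\nu_n$ be the orders attached to an adapted basis $\tau_1,\ldots,\tau_n$. Compute minors in this basis. Moore's identity gives
\[
\ord_z\Pi_l=\nu_{l+1}+p\nu_l+\cdots+p^l\nu_1,
\]
and expanding the determinants term by term gives
\[
\ord_z(Q'\wedge\Pi_{j-1})\geq\ord_z\Pi_{j-1}+\max(\nu_{j+1}-1,0).
\]

We claim that $\nu_{j+1}=\nu_n$. Let $H$ be the group of $\tau\in G$ whose restriction to $E$ is a $k$-multiple of that of $\tau_n$. A general $w\in E\cap\tau_n^\perp$ is orthogonal to exactly the elements of $H$. Since $v\notin H^\perp$, \eqref{dep} forces $\dim H\geq n-j$. Every nonzero element of $H$ has order $\nu_n$, which proves the claim.

\textit{Step 3: some $z$ has $\nu_n=1$.} Let $d_l$ be the degree of $\Pi_l$ after dividing by the greatest common divisor of its entries. Put $A=\sum_z\nu_n$ and $A'=\sum_z\max(\nu_n-1,0)$. By Step 2,
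\[
d_j=pd_{j-1}+\lambda-A.
\]
The vector $Q'\wedge\Pi_{j-1}$ is nonzero and proportional to $\Pi_j$. Its degree is at most $\deg\Pi_{j-1}+\lambda-2$. By Step 2 again,
\[
d_j+A'\leq d_{j-1}+\lambda-2.
\]
Also $d_{j-1}\geq1$, since a constant subspace containing $Q$ also contains $Q'$. So the number of $z$ with $\nu_n=1$ is at least
\[
A-2A'\geq(p-2)d_{j-1}+d_j+4-\lambda>0.
\]

At such a point $z$, the group $H_z=\{\sigma:\pair{\sigma}{Q(z)}=0\}$ has rank at least $n-j\geq2$. The poles of $\omega$ in the residue disc of $z$ have one label on each line of $H_z$, and no other labels. Apply a projection $G\to H_z$ to all labels. The resulting form is balanced of multiplicity $1$ on this residue disc, which contains fewer poles than $\mathcal D$. This contradicts the induction hypothesis.
\end{proof}

\begin{theorem}\label{geometry}
Let $p$ be any prime. Suppose that $f$ has conductor $N<p^n$ and leading vector outside $\Ex$. Then the reduction of every configuration for $f$ is a standard space. In particular, if the extension lifts, then $N=(p-1)p^{n-1}$ and every lift is equidistant.
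\end{theorem}

\begin{proof}
Let $p$ be odd. If the reduction is exact, then $Q=Uv$ by Proposition \ref{exact}, and $U$ has at least two distinct roots. Let $z$ be a root, of multiplicity $\lambda'<\lambda$. On the residue disc of $z$, the form $\omega$ is balanced of multiplicity $\lambda'$. Its leading vector is unchanged, because the poles outside this disc contribute a factor whose reduction does not depend on $\chi$. Repeating this, we reach a space with the same leading vector as $f$. That space is standard, so its multiplicity is $p-1\geq\lambda$. Hence the first reduction was not exact, and it is standard.

Let $p=2$. Then $\lambda=1$ and $Q=uv+w$. The vectors $v$ and $w$ are independent, since the $z_i$ are not all equal. If $\eta$ is exact, then $(\eta/du)'=0$. Differentiating $\pair{\eta/du}{Q}=0$ gives $\pair{Q^*}{v}=0$, which is condition (a) of Definition \ref{exc}. So $\eta$ is a space, and Lemma \ref{plane} applies. If $e\geq2$ there, the vanishing of the coefficient of $U^2$ in $\Psi$ is condition (b). Hence $e=1$ and $\eta$ is standard.

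The last claim follows from Proposition \ref{tilt}, since $0\in B$ and $x/\rho$ has the same residue as $x^\sharp/\rho^\sharp$.
\end{proof}

\section{Lifts of Conductor $(p-1)p^{n-1}$}\label{lifts}
It remains to find the covers that have a configuration with standard reduction. In the first two subsections, $N=m+1=(p-1)p^{n-1}$. We write $c(a)=S_m(a)=\pm\Delta(a)^{p-2}a^*$.

\subsection{Twists of Matignon's Examples}
Call $a\in k[[t^p]]^n$ \textit{admissible} if $a(0)$ is free. For $\nu\geq0$, let $M_\nu(a)$ be the set of $F\in k((t))^n$ such that
\[
\pair{F}{a^{(i)}}\text{ has a pole of order at most }\nu p^{i+1-n}\qquad(0\leq i\leq n-1).
\]
The same bound then holds for all $i\geq n$. For a series $F=\sum F_jt^j$, put
\[
[F]=\sum_{j<0,\ p\nmid j}F_jt^j,\qquad \Lambda F=\sum_jF_{pj}^{(-1)}t^j.
\]
The reduced form of $F$ is $\sum_{l\geq0}[\Lambda^lF]$. Both operations preserve $M_\nu(a)$, because $a$ is a series in $t^p$ and
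\begin{equation}\label{Lambda}
\pair{\Lambda F}{a^{(i)}}=\Lambda\pair{F}{a^{(i+1)}}.
\end{equation}

\begin{lemma}\label{forms}
Let $f$ be reduced, of conductor $N$. Then $f\in M_N(a)$ for some admissible $a$ if and only if $f$ is the reduced form of $ga^*$, for some admissible $a$ and some $g$ with a pole of order $m$.
\end{lemma}

\begin{proof}
Since $ga^*\in M_N(a)$, the second condition implies the first. If $p^n=4$, then $f=c_1t^{-1}$ and both conditions hold. So let $p^n>4$ and $f\in M_N(a)$.

Take $\nu=p^lj\leq N$ with $p\nmid j$. For reduced $F$, the series $\pair{F}{a^{(i)}}$ involve only exponents prime to $p$. So a reduced $F\in M_\nu(a)$ lies in $M_{\nu-1}(a)$ exactly when the coefficient of $t^{-j}$ in $\pair{F}{a^{(n-1-l)}}$ vanishes.

For $\nu=N$, we make this coefficient vanish by replacing $a$ with $a+\gamma t^{N-p}a^{(n-1)}$ for a suitable $\gamma\in k$. This is possible because $\pair{f}{a^{(n-1)}}$ has a pole of order exactly $m$. It does not change the polar parts of $\pair{f}{a^{(i)}}$ for $i\geq1$, since $p(N-p)\geq m$. Thus we may assume that $f\in M_m(a)$.

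For $\nu\leq m$, the reduced form of $\gamma t^{-\nu}a^*$ lies in $M_\nu(a)$. By \eqref{Lambda}, its coefficient of the above kind is $\pm(\gamma\Delta(a(0)))^{1/p^l}$. So we can construct $g$ term by term, for $\nu=m,\ldots,1$.
\end{proof}

\begin{lemma}\label{twist}
Let $\rho\in\m$ be nonzero. Let $h\in\O[t]$ satisfy $h(0)\in\rho\m$ and $h'(0)=1$, and let $a\in\O[t^p]^n$ have admissible reduction. For $\sigma\neq0$, let $z_\sigma$ be the unique root in $\m$ of $h-\rho\pair{\sigma}{a}$. Then the vectors $s_j=\sum_\sigma z_\sigma^j\sigma$ lie in $\rho^m\O^n$, and
\[
\sum_{p\nmid j}\overline{s_j/\rho^m}\;t^{-j}/j=[\bar h^{-m}c(\bar a)]/m.
\]
\end{lemma}

\begin{proof}
Work in the ring of series $\sum_{i\in\Z}b_it^i$ with $b_i\in\O$ and $b_i\to0$ as $i\to-\infty$. There $h$ is a unit. Since $a'=0$,
\[
\sum_\sigma\sigma\,d\log(h-\rho\pair{\sigma}{a})=\sum_{j\geq0}\rho^jS_j(a)h^{-j-1}dh.
\]
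By Weierstrass preparation, the terms of the left side with negative exponent form $\sum_js_jt^{-j-1}dt$. By Lemma \ref{sums}, the right side is divisible by $\rho^m$, and the quotient reduces to $-d(\bar h^{-m}c(\bar a))/m$.
\end{proof}

\subsection{Configurations with Standard Reduction}
\begin{proposition}\label{necessary}
If $f$ has a configuration with standard reduction, then $f\in M_N(a)$ for some admissible $a$.
\end{proposition}

\begin{proof}
We may assume that $p^n>4$. Choose $\rho$ with $\rho^m=\epsilon$. After a translation, the points of the configuration are $\rho u_\sigma$ for $\sigma\neq0$. Here $\bar u_\sigma=X_\sigma:=\pair{\sigma}{\bar a_0}$, for some $a_0\in\O^n$ with free reduction. Put $c=c(\bar a_0)$, so that $mc_m=c$. We first compare the configuration with one from Lemma \ref{twist}, and then bound the parameters in this comparison.

\textit{Step 1: parameters.} Put
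\begin{align*}
h(u)&=h_0+u+\sum_{2\leq i\leq m,\ p\nmid i}h_iu^i,\\
a(u)&=\alpha+\sum_{l=1}^{n-1}A_l(u)\,a_0^{(l)},\qquad A_l(u)=\sum_iA_{l,i}u^i,\\
y_\sigma&=u_\sigma-\sum_{l=1}^{n-1}\ \sum_{1\leq j\leq N/p^l,\ p\nmid j}g_{l,j}\,u_\sigma^{m/p^l-j+1}.
\end{align*}
In $A_l$, the index $i$ runs over the positive multiples of $p$ with $i+p^l<p^{l+1}$ and $i+p^l\neq p^n-p$. We claim that the $p^n-1$ equations
\begin{equation}\label{system}
h(y_\sigma)=\pair{\sigma}{a(y_\sigma)}
\end{equation}
have a solution with all $h_i$, $A_{l,i}$, $g_{l,j}$ and all entries of $\alpha-a_0$ in $\m$.

The equations are polynomial in these unknowns, and they hold modulo $\m$ at the origin. Write $\alpha-a_0$ in the basis of twists of $a_0$. Then the columns of the Jacobian matrix modulo $\m$ are, up to sign, the following functions of $\sigma$:
\begin{enumerate}
\item[(I)] $X_\sigma^{m/p^l-j+1}$, for $0\leq l\leq n-1$, $1\leq j\leq N/p^l$ and $p\nmid j$;
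\item[(II)] $X_\sigma^i$, for $0\leq i\leq p^n-2p$ and $p\mid i$.
\end{enumerate}
There are $N$ functions of type (I) and $p^{n-1}-1$ of type (II), so the matrix is square.

To a function $\varphi$, attach the vectors $\sum_\sigma\varphi(\sigma)X_\sigma^{s-1}\sigma$, for $s\geq1$ prime to $p$. We apply Lemma \ref{sums}. For type (I), the first nonzero vector occurs at $s=j$ and equals $c^{(-l)}$. For type (II), it occurs at $s=p^n-1-i\geq2p-1$ and is a multiple of $c^{(1)}$. If $l=n-1$, then $j\leq p-1$. So, for each $s$, these first vectors are multiples of distinct members of a list of $n$ consecutive twists of $c$. They are independent, since $c$ is free. Hence the columns are independent, and Hensel's lemma proves the claim.

\textit{Step 2: rescaling.} Give $h_i$ (for $i\geq2$), $A_{l,i}$ and $g_{l,j}$ the positive weights $i-1$, $i$ and $m-j$. Choose $\varrho\in\m$ of least absolute value such that $|\varrho|\geq|\rho|$ and each parameter of weight $w$ lies in $\varrho^w\O$. If $|\varrho|=|\rho|$, take $\varrho=\rho$.

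The polynomials $\varrho h(t/\varrho)$ and $a(t/\varrho)$, and the elements $\gamma_{l,j}=g_{l,j}/\varrho^{m-j}$, are integral. Denote their reductions by $\bar h$, $\bar a$ and $\bar\gamma_{l,j}$. Put $x_\sigma=\varrho u_\sigma$ and $z_\sigma=\varrho y_\sigma$. By \eqref{system}, Lemma \ref{twist} applies to the $z_\sigma$, with $\varrho$ in place of $\rho$. The $x_\sigma$ satisfy Definition \ref{config}(2) with $\varrho^m$ in place of $\epsilon$, and with $f$ replaced by
\[
F=f\ \text{ if }\varrho=\rho,\qquad F=c_mt^{-m}\ \text{ if }|\varrho|>|\rho|.
\]
Moreover,
\[
x_\sigma-z_\sigma=\sum_{l,j}\gamma_{l,j}\,\varrho^{m(1-p^{-l})}x_\sigma^{m/p^l-j+1},
\]
and the square of this lies in $\varrho^m\m$. Writing $s_i(x)=\sum x_\sigma^i\sigma$, and similarly for $z$, we obtain
\[
\frac{s_i(z)}{\varrho^m}\equiv\frac{s_i(x)}{\varrho^m}-i\sum_{l,j}\gamma_{l,j}\left(\frac{s_{m+p^l(i-j)}(x)}{\varrho^m}\right)^{(-l)}\pmod{\m}.
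\]
Since $m\equiv-1$ mod $p$, this says that
\begin{equation}\label{compare}
[\bar h^{-m}c(\bar a)]/m=F+\Theta F,\qquad\text{where }\ \Theta F=\sum_{l,j}\bar\gamma_{l,j}\bigl[\Lambda^l(t^{m-p^lj}F)\bigr].
\end{equation}

Here $m-p^lj\geq-1$. By \eqref{Lambda}, the additive operator $\Theta$ preserves $M_N(\bar a)$. It also takes a pole of order $\nu$ to a pole of order at most $(\nu+1)/p$. So, for large $s$, the series $\Theta^sF$ has at most a simple pole, and lies in $M_N(\bar a)$. The left side of \eqref{compare} lies in $M_N(\bar a)$ as well. Therefore
\[
F=(-\Theta)^sF+\sum_{i=0}^{s-1}(-\Theta)^i(F+\Theta F)\in M_N(\bar a).
\]
If $\varrho=\rho$, this proves the proposition.

\textit{Step 3: $\varrho=\rho$.} Suppose not, so that $F=c_mt^{-m}$. Then $F\in M_N(\bar a)$ says that $\pair{\bar a_0^*}{\bar a^{(i)}}$ vanishes to order at least $m-(p-1)p^i$, for $0\leq i\leq n-2$.

Write $\bar a=\bar a_0+\sum\bar A_l\,\bar a_0^{(l)}$. We show that $\bar A_l=0$, by descending induction on $l$. Put $i=n-1-l$. The induction hypothesis gives $\pair{\bar a_0^*}{\bar a^{(i)}}=\pm\Delta(\bar a_0)\bar A_l^{p^i}$. This has degree at most $N-p^{i+1}$ if $i\geq1$, and at most $N-2p$ if $i=0$. In both cases the degree is less than $m-(p-1)p^i$, so $\bar A_l=0$.

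Now \eqref{compare} reads
\[
[\bar h^{-m}]\,c=t^{-m}c+\sum_{l,j}\bar\gamma_{l,j}\,t^{-j}c^{(-l)}.
\]
Since $c$ is free, all $\bar\gamma_{l,j}$ vanish and $[\bar h^{-m}]=t^{-m}$. If $\bar h-t$ had a lowest term of degree $i$, then $[\bar h^{-m}]$ would have a nonzero term in $t^{i-N}$. So $\bar h=t$. Thus each parameter of weight $w$ lies in $\varrho^w\m$, contrary to the minimality of $|\varrho|$.
\end{proof}

\subsection{Main Theorem}
Recall from Lemma \ref{excsmall} that $\Ex$ is finite for odd $p$, and is a proper closed subset of $\Omega$ for $p=2$.

\begin{theorem}\label{main}
Let $p$ be any prime and let $n\geq2$. Let $k[[z]]/k[[t]]$ be a $(\Z/p)^n$-extension of conductor $N<p^n$, with reduced form $f$. Consider the following conditions.
\begin{enumerate}
\item The extension lifts to characteristic $0$.
\item $N=(p-1)p^{n-1}$, and the extension is defined by a vector $ga^*$, where $g\in k((t))$ has a pole of order $N-1$, $a\in k[[t^p]]^n$, and $a(0)$ is free.
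\item $N=(p-1)p^{n-1}$, and there is $a\in k[[t^p]]^n$, with $a(0)$ free, such that
\[
a_1^{p^i}f_1+\cdots+a_n^{p^i}f_n
\]
has a pole of order at most $(p-1)p^i$ for $0\leq i\leq n-2$.
\end{enumerate}
Conditions \textup{(2)} and \textup{(3)} are equivalent, and they imply \textup{(1)}. If the leading vector is not in $\Ex$, then all three conditions are equivalent, and every lift is equidistant.
\end{theorem}

\begin{proof}
Conditions (2) and (3) are equivalent by Lemma \ref{forms}.

Assume (2). The subring $k[[t^p]]$ does not depend on the uniformizer, and $c(a)$ is a unit times $a^*$. After changing $t$, we may therefore assume that $ga^*=t^{-m}c(a)/m$, where $m=N-1$. Truncate $a$ at high order and lift it to $\O[t^p]^n$. Apply Lemma \ref{twist} with $h=t$ and $\rho^m=\epsilon$. The $z_\sigma/\rho$ have the distinct residues $\pair{\sigma}{a(0)}$, so the $z_\sigma$ form a configuration. Proposition \ref{tilt} gives (1).

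Assume (1), with leading vector outside $\Ex$. Proposition \ref{tilt} gives a configuration. By Theorem \ref{geometry}, its reduction is standard, $N=(p-1)p^{n-1}$, and every lift is equidistant. Proposition \ref{necessary} gives (3).
\end{proof}

Taking $a=q^{(1)}$ in (2) gives Theorem \ref{intro}. The result also restricts the liftable actions of arbitrary finite groups.

\begin{corollary}
Let a faithful action of a finite group $\Gamma$ on $k[[z]]$ lift to characteristic $0$. Suppose that $[\Gamma_i:\Gamma_{i+1}]=p^n$ in the lower numbering, with $i\geq1$ and $n\geq2$. If the leading vector of $k[[z]]^{\Gamma_{i+1}}/k[[z]]^{\Gamma_i}$ is not in $\Ex$, then $i+1\geq(p-1)p^{n-1}$.
\end{corollary}

\begin{proof}
This subextension lifts, and it has conductor $i+1$.
\end{proof}

\subsection{Examples}
\begin{example}
Let $p$ be odd and $n=2$, and exclude finitely many ratios of leading coefficients. Then an extension of conductor $N<p^2$ lifts if and only if $N=p(p-1)$ and $f_2-\phi^pf_1$ has a pole of order at most $p-1$, for some $\phi\in k[[t]]$.
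\end{example}

\begin{example}\label{8888}
Let $p=2$. For $n=3$, condition (3) holds for every extension of conductor $4$, in agreement with \cite{Pag24}. For $n=4$, write
\[
f=c_7t^{-7}+c_5t^{-5}+c_3t^{-3}+c_1t^{-1}.
\]
Condition (3) forces $[c_7]=[a(0)^*]$, and forces $c_5$ to be orthogonal to $a(0)^{(1)}$ and $a(0)^{(2)}$. The remaining equations can always be solved for the higher coefficients of $a$. So, outside $\Ex$, the extension lifts if and only if $c_5$ lies in the span of $c_7$ and $c_7^{(1)}$. In particular, the congruences on conductors do not suffice for $(\Z/2)^4$.
\end{example}

The last example shows that $\Ex$ cannot be dropped when $p=2$.

\begin{example}\label{F4}
Let $G=\F_4^2$. Identify $G\otimes k$ with $k^2\oplus k^2$ by $\sigma\mapsto(\sigma,\sigma^{(1)})$, so that the twist of $(x,y)$ is $(y^{(1)},x^{(1)})$. Choose $\phi_0\in\O$ with $\bar\phi_0\notin\F_4$, and $\rho\in\m$ with $|\rho|^{12}>|\epsilon|$. In a variable $\tau$, put
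\[
\phi=\phi_0+\tau,\qquad(P_1,P_2)=(\tau,\ \tau\phi+\rho^2),\qquad\Phi=\frac{\epsilon\,(P_2,P_1)}{P_1^4P_2+P_1P_2^4}.
\]
For $\sigma\neq0$, let $\tau_\sigma\in\m$ be the root of $\sigma_1P_1+\sigma_2P_2$. The residue of $\Phi$ there is $\delta_\sigma\sigma$, where $|\delta_\sigma|=|\epsilon\rho^{-6}|$.

Give the point $\tau_\sigma^{1/2}+\delta_\sigma$ the label $\sigma$. We have $|\delta_\sigma|^2<|\epsilon|$, and $\delta_{\alpha\sigma}=\alpha^{-1}\delta_\sigma$ for $\alpha\in\F_4^\times$. Summing over each $\F_4$-line, we find that $s_{2i+1}\equiv(\Phi_i,0)$ modulo $\epsilon\m$. Here $\Phi_i$ is the coefficient of $\tau^{-i-1}$ in the sum of the polar parts of $\Phi$ in $\m$. So these points form a configuration for
\[
f=\left(\left[\frac{(\bar\phi_0+t^2,\ 1)}{t^7(\bar\phi_0+\bar\phi_0^4+t^2+t^8)}\right],\ 0\right),
\]
which has conductor $8$. The vector $c_5$ is not in the span of $c_7$ and $c_7^{(1)}$. Nevertheless the extension lifts, and the configuration consists of five clusters of three points.
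\end{example}

\end{document}
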